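\documentclass[10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\iMor}{\mathrm{m}^{-}}
\newcommand{\coiMor}{\mathrm{m}^{+}}
\newcommand{\iCLM}{\iota^{\scriptscriptstyle\mathrm{CLM}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

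\title{Morse index theorem for heteroclinic and halfclinic orbits\\ of Lagrangian systems without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Portaluri, Wu and Xing expressed the Morse index of an orbit joining hyperbolic rest points as a Maslov index plus a triple index computed at infinity. We show that their formula holds without hyperbolicity, and with no rate of convergence, whenever the Morse index is finite. For coefficients that are merely bounded, we give a necessary and sufficient condition for the limit systems to determine the correction term. It is satisfied by orbits asymptotic to arbitrary periodic orbits. An explicit example shows that the formula can fail for limit periodic coefficients.
\end{abstract}

\section{Introduction, description of the problem and main results}\label{sec:intro}

The Morse index theorem recovers the index of an extremal from the rotation of a Lagrangian subspace under the linearized flow. Chen and Hu \cite{CH07} developed such a theory for homoclinic orbits, and Hu and Portaluri \cite{HP17} extended it to heteroclinic and halfclinic orbits. For a heteroclinic orbit $u$ of a Legendre convex Lagrangian, Hu, Portaluri, Wu and Xing \cite[Theorem~1]{HPWX20} proved that
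\begin{equation}\label{eq:main}
\iMor(u)=\iota(u)+\iota\bigl(E^u(-\infty),E^s(+\infty);L_D\bigr).
\end{equation}
The geometrical index $\iota(u)$ is a Maslov index of the stable and unstable spaces. The last term depends only on the linearizations at the two rest points. These are assumed to be hyperbolic, which makes the Hessian Fredholm and allows a proof by spectral flow. The assumption excludes degenerate wells, as well as rest points that are moved by a continuous symmetry.

Several results go in the direction of removing it. Howard, Latushkin and Sukhtayev \cite{HLS18} treat Schr\"odinger operators whose limit potentials may be singular, under an integrability condition on the approach to the limits. Hu, Portaluri and Wu \cite[Theorem~3]{HPW25} count conjugate points for a Friedrichs extension with one singular endpoint, with no Fredholm assumption. Most recently, Ou and Zhang \cite{OZ26} identify $\iMor(u)$ with the number of conjugate points of the unstable space in the hyperbolic case. Without hyperbolicity, they show that a finite Morse index is the limit of the Dirichlet indices of compact intervals. These results do not give \eqref{eq:main} for general non-hyperbolic limits.

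The stable space has a classical substitute, the principal solution \cite{Rei58}, which in dynamics is called the Green bundle \cite{CI99,Arn12}. The difficulty is that it depends on the coefficients only semicontinuously (see \cite[Chapter~5]{JONNF16}). It therefore need not approach the corresponding object of the limit system, and then the terms of \eqref{eq:main} lose their meaning. Our main point is to determine exactly when it does.

\subsection{Description of the problem and main results}

Let $L:\R\times T\R^n\to\R$ be smooth, and let $u$ solve its Euler--Lagrange equation on $\R$, $\R^+$ or $\R^-$. We call $u$ heteroclinic, future halfclinic or past halfclinic accordingly, even if it has no limits. The second variation along $u$ is
\[
\cI_{[a,b]}(w)=\int_a^b\bigl(\langle P\dot w,\dot w\rangle+2\langle Qw,\dot w\rangle+\langle Rw,w\rangle\bigr)\,dt ,
\]
with $P$ and $R$ symmetric. Only the continuity of $P,Q,R$ will be used. In the variable $z=(p,w)$, with $p=P\dot w+Qw$, the Jacobi equation reads
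\begin{equation}\label{eq:ham}
\dot z=JB(t)z,\qquad
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
B=\begin{pmatrix}P^{-1}&-P^{-1}Q\\ -Q^TP^{-1}&Q^TP^{-1}Q-R\end{pmatrix}.
\end{equation}
Let $\gamma_b(t)$ be its fundamental solution with $\gamma_b(b)=I$, and let $L_D=\R^n\times\{0\}$. We consider the following conditions.
\begin{itemize}
\item[\bf(L1)] $P(t)\ge\ell_0I$ for some $\ell_0>0$.
\item[\bf(L2)] $P,Q,R$ have limits $P_\pm,Q_\pm,R_\pm$ at the infinite ends of the time interval.
\item[\bf(L3)] $P,Q,R$ are bounded.
\end{itemize}
Note that (L2) implies (L3). The hypotheses of \cite{HPWX20} are (L1), (L2) and the hyperbolicity of $JB(\pm\infty)$, which is called (H1) there.

For a Lagrangian subspace $\Lambda$, let $V(\Lambda)$ be its projection to the second factor, and put $\fb_\Lambda(v)=\langle p,v\rangle$ for $(p,v)\in\Lambda$. This is a well-defined quadratic form on $V(\Lambda)$. The Morse index $\iMor(u)$ is the index of $\cI_\R$ on compactly supported $W^{1,2}$ functions. For a halfclinic orbit with Lagrangian boundary condition $L_0$, the Morse index $\iMor(u,L_0,\pm)$ is that of $\cI_{\R^\pm}(w)\pm\fb_{L_0}(w(0))$ on such functions with $w(0)\in V(L_0)$. Under (L1) and (L3) these numbers are the dimensions of the negative spectral spaces of the associated Sturm--Liouville operators, as in \cite{HPWX20}.

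\begin{defn}
The \emph{principal spaces} are the following limits, when they exist:
\[
E^s(\tau)=\lim_{b\to+\infty}\gamma_b(\tau)L_D,\qquad E^u(\tau)=\lim_{b\to-\infty}\gamma_b(\tau)L_D .
\]
The \emph{geometrical indices} at time $T$ are
\begin{gather*}
\iota_T(u)=-\iCLM\bigl(E^s(\tau),E^u(-\tau);\tau\in[0,T]\bigr),\\
\iota^+_{L_0,T}(u)=-\iCLM\bigl(E^s(\tau),L_0;\tau\in[0,T]\bigr),\qquad
\iota^-_{L_0,T}(u)=-\iCLM\bigl(L_0,E^u(-\tau);\tau\in[0,T]\bigr).
\end{gather*}
If the paths converge as $\tau\to+\infty$, we take the index over $[0,+\infty]$ and omit $T$.
\end{defn}

Under (L1), (L2) and (H1) the principal spaces are the usual stable and unstable spaces, by Lemma~\ref{lem:bounds}(c). Hence the next result contains \cite[Theorems~1 and~2]{HPWX20}.

\begin{mainthm}\label{thm:1}
Assume {\rm(L1)} and {\rm(L2)}, and let $u$ be heteroclinic. Then $\iMor(u)$ is finite if and only if both principal spaces exist. In that case the following hold.
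\begin{enumerate}[\rm(a)]
\item $JB(+\infty)$ has exactly one invariant Lagrangian subspace $E^s(+\infty)$ on which its eigenvalues have real part $\le0$. Likewise $JB(-\infty)$ has exactly one, $E^u(-\infty)$, on which they have real part $\ge0$.
\item $E^s(\tau)\to E^s(+\infty)$ and $E^u(-\tau)\to E^u(-\infty)$ as $\tau\to+\infty$.
\item Formula \eqref{eq:main} holds.
\end{enumerate}
For a halfclinic orbit the same statements hold at its infinite end, with \eqref{eq:main} replaced by
\begin{align*}
\iMor(u,L_0,+)&=\iota^+_{L_0}(u)+\iota\bigl(L_D,L_0;E^s(+\infty)\bigr),\\
\iMor(u,L_0,-)&=\iota^-_{L_0}(u)+\iota\bigl(E^u(-\infty),L_0;L_D\bigr).
\end{align*}
\end{mainthm}

Both finite and infinite indices occur for the same non-hyperbolic limit. Proposition~\ref{prop:finite} gives a test for finiteness with the optimal power of $t$.

We next drop (L2). Assume (L1) and (L3), and suppose that the Morse index is finite. A \emph{limit system} at $\pm\infty$ is a weak$^*$ limit $\beta$ in $L^\infty(\R)$ of translates $B(t_j+\cdot)$ with $t_j\to\pm\infty$. If $B$ is uniformly continuous, this is the same as a locally uniform limit. The limit systems form compact metrizable sets $\Omega_\pm$. Each $\beta\in\Omega_\pm$ has two principal spaces of its own (Section~\ref{sec:limit}). We call their values at time $0$ the \emph{Green spaces} $G^s(\beta)$ and $G^u(\beta)$. The condition on $\Omega_\pm$ that replaces both (L2) and (H1) is the following.
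\begin{itemize}
\item[\bf(H0)] The maps $\beta\mapsto G^s(\beta)$ and $\beta\mapsto G^u(\beta)$ are continuous, and $\dim\bigl(G^s(\beta)\cap G^u(\beta)\bigr)$ is constant.
\end{itemize}

\begin{mainthm}\label{thm:2}
Assume {\rm(L1)} and {\rm(L3)}, and let $u$ be heteroclinic with $\iMor(u)<\infty$. Suppose that $T_j\to+\infty$ and $B(\pm T_j+\cdot)\to\beta_\pm$, and set
\[
d_j=\iMor(u)-\iota_{T_j}(u)-\iota\bigl(G^u(\beta_-),G^s(\beta_+);L_D\bigr).
\]
Then $d_j\ge0$ for large $j$. If $\Omega_+$ and $\Omega_-$ satisfy {\rm(H0)}, then $E^s(T_j)\to G^s(\beta_+)$ and $E^u(-T_j)\to G^u(\beta_-)$, and for large $j$
\[
0\le d_j\le\dim\bigl(G^u(\beta_-)\cap G^s(\beta_+)\bigr).
\]
In particular, $d_j=0$ for large $j$ when these two Green spaces are transversal.
\end{mainthm}

Under (H0), the number $d_j$ is just the contribution of the crossing at infinity. It disappears if the path defining $\iota_{T_j}(u)$ is joined to its limit by a short arc; see \eqref{eq:chart}.

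\begin{maincor}\label{cor:1}
Let $L$ be autonomous or periodic in time, with $\partial_{vv}L\ge\ell_0I$. Suppose that $(u,\dot u)$ is bounded and that the Morse index is finite. Then $\Omega_+$ satisfies {\rm(H0)} in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The $\omega$-limit set of the orbit is a rest point or a periodic orbit, with arbitrary eigenvalues or Floquet multipliers.
\item $L$ is autonomous, and the $\omega$-limit set lies in an invariant $C^1$ torus of dimension $n$ on which the flow is $C^1$-conjugate to a linear flow.
\end{enumerate}
The same holds for $\Omega_-$ and the $\alpha$-limit set.
\end{maincor}

Our last theorem says that (H0) cannot be weakened. Call a continuous path $W$ of symmetric matrices \emph{admissible} if $W(t)\to0$ as $t\to+\infty$ and the Morse index stays finite when $R$ is replaced by $R+W$. This replacement does not change the limit systems. It amounts to adding $\frac12\langle W(t)(q-u(t)),q-u(t)\rangle$ to $L(t,q,v)$. Objects of the perturbed system carry a tilde.

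\begin{mainthm}\label{thm:3}
Assume {\rm(L1)} and {\rm(L3)}, and let $u$ be a future halfclinic orbit of finite Morse index. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Omega_+$ satisfies {\rm(H0)}.
\item For every admissible $W$ and every sequence $T_j\to+\infty$ with $B(T_j+\cdot)\to\beta$, we have $\widetilde E^s(T_j)\to G^s(\beta)$.
\item For all $W$, $T_j$, $\beta$ as in {\rm(ii)} and every Lagrangian $L_0$ transversal to $G^s(\beta)$,
\[
\widetilde{\mathrm m}^-(u,L_0,+)=\widetilde\iota^{\,+}_{L_0,T_j}(u)+\iota\bigl(L_D,L_0;G^s(\beta)\bigr)\qquad\text{for large }j .
\]
\end{enumerate}
\end{mainthm}

Sections~\ref{sec:riccati} and~\ref{sec:finite} adapt known material. The new arguments are in Section~\ref{sec:limit}. Section~\ref{sec:proofs} proves the main results, and Section~\ref{sec:examples} contains the examples.

\subsection*{Notation}
We write $\omega(z,z')=\langle Jz,z'\rangle$ and $|y|_*^2=\langle P^{-1}(t)y,y\rangle$. For a symmetric matrix $K$, we let $\Gr K=\{(Kv,v):v\in\R^n\}$ and denote its eigenvalues by $\lambda_1(K)\ge\dots\ge\lambda_n(K)$, with the convention $\lambda_0=+\infty$. The symbols $\iMor$ and $\coiMor$ denote the negative and positive indices of a form. For a Lagrangian $\Lambda$ we put $\kappa(\Lambda,K)=\iMor\bigl(\fb_\Lambda-K|_{V(\Lambda)}\bigr)$. The Maslov index $\iCLM$ and the triple index $\iota(\cdot,\cdot;\cdot)$ are recalled in Appendix~\ref{app:maslov}.

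\section{Principal spaces and the Riccati equation}\label{sec:riccati}

The facts in this section are essentially classical \cite{Rei58,CI99,JONNF16}. We prove them in the form that we need. Here $P>0$, and $P,P^{-1},Q,R$ need only be measurable and locally bounded.

A path $\Gr K(t)$ is transported by the flow of \eqref{eq:ham} if and only if
\begin{equation}\label{eq:ric}
\dot K=R-(K-Q)^TP^{-1}(K-Q).
\end{equation}
We then call $K$ a \emph{Riccati solution}, and we set $A_K=P^{-1}(K-Q)$. Completing the square gives
\begin{equation}\label{eq:picone}
\cI_{[a,b]}(w)=\bigl[\langle Kw,w\rangle\bigr]_a^b+\int_a^b\bigl\langle P(\dot w-A_Kw),\dot w-A_Kw\bigr\rangle\,dt .
\end{equation}
In the variables $w$ and $y=p-Kw$, system \eqref{eq:ham} becomes
\begin{equation}\label{eq:adj}
\dot y=-A_K^Ty,\qquad \dot w=A_Kw+P^{-1}y,\qquad\text{so that}\qquad \frac{d}{dt}\langle y,w\rangle=|y|_*^2 .
\end{equation}
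We call the solutions of the first equation \emph{$K$-adjoint solutions}. Let $Y$ be its fundamental matrix with $Y(t_0)=I$, and let $S(t)=\int_{t_0}^tY^TP^{-1}Y$. Then $Y^Tw=w(t_0)+Sy(t_0)$. Hence, for every $b\ne t_0$ in the interval of definition of $K$,
\begin{equation}\label{eq:gram}
\gamma_b(t_0)L_D=\Gr\bigl(K(t_0)-S(b)^{-1}\bigr).
\end{equation}

\begin{lem}\label{lem:principal}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\cI\ge0$ on functions with compact support in some half-line $(T_0,+\infty)$.
\item There is a Riccati solution on some half-line $(T_0,+\infty)$.
\item $E^s$ exists.
\end{enumerate}
If $K$ is a Riccati solution on $(T_0,+\infty)$, where $T_0\ge-\infty$, then the following also hold.
\begin{enumerate}[\rm(a)]
\item For $T_0<t<b$ we have $\gamma_b(t)L_D=\Gr M_b(t)$. As $b\to+\infty$, $M_b$ increases to a Riccati solution $M\le K$, and $E^s=\Gr M$.
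\item $K=M$ if and only if $\int^{+\infty}|y|_*^2=\infty$ for every nonzero $K$-adjoint solution $y$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:picone}, (ii) implies (i). Assume (i), and let a solution satisfy $w(a)=w(b)=0$ with $T_0<a<b$. Extend $w|_{[a,b]}$ by zero. The extension has $\cI=0$, so it is a minimizer and hence a solution on $(T_0,+\infty)$. It vanishes on an interval, so it is zero. Thus $\gamma_a(t)L_D$ is a graph for all $t>a$, which gives (ii).

Assume (ii). For $b>t_0$ the matrix $S(b)^{-1}$ is positive and decreases with $b$. Its limit is zero exactly when $\langle S(b)\xi,\xi\rangle\to\infty$ for all $\xi\ne0$. So \eqref{eq:gram} gives (iii), (a) and (b).

Finally assume (iii), and choose a Lagrangian $\Lambda$ transversal to $E^s(0)$. For large $b$ it is transversal to $\gamma_b(0)L_D$. This means that $\gamma_0(b)\Lambda$ is a graph, which gives (ii).
\end{proof}

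When these conditions hold, the end $+\infty$ is called \emph{non-oscillatory}, and $M$ is called the \emph{principal solution}. The \emph{time reversal} replaces $(P,Q,R)(t)$ by $(P,-Q,R)(-t)$ and $K(t)$ by $-K(-t)$. It gives the corresponding statements at $-\infty$, where $E^u=\Gr N$ and $N$ is the largest Riccati solution.

The next lemma expresses the distance from $M$ through Rayleigh quotients.

\begin{lem}\label{lem:gap}
Let $K\ge M$ be a Riccati solution. Let $\cY_K$ be the space of $M$-adjoint solutions $y$ such that $y(t)$ lies in the range of $K(t)-M(t)$. This condition does not depend on $t$. On $\cY_K$ define
\[
g^K_t(y)=\bigl\langle (K(t)-M(t))^{-1}y(t),y(t)\bigr\rangle ,
\]
where the inverse is taken on the range. Then $g_t^K$ is positive definite and $\partial_tg^K_t(y)=|y(t)|_*^2$. The nonzero eigenvalues of $K(t)-M(t)$ are the eigenvalues of the form $|y(t)|^2$ relative to $g^K_t$.
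\end{lem}

\begin{proof}
Apply \eqref{eq:adj}, relative to $M$, to the solutions $z=(Kw,w)$. The functions $y=(K-M)w$ are $M$-adjoint, and at each time their values fill the range of $K-M$. Moreover $g_t^K(y)=\langle y(t),w(t)\rangle$, which gives the derivative. The last assertion follows by diagonalizing $K(t)-M(t)$.
\end{proof}

\begin{lem}\label{lem:bounds}
Assume {\rm(L1)} and {\rm(L3)}. There are constants $C_0,c_0>0$, depending only on the bounds in these conditions, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $K$ is a Riccati solution on $[t-1,t+1]$, then $\|K(t)\|\le C_0$.
\item If $M$ exists on $(T_0,+\infty)$, $t\ge T_0+2$ and $0<b-t\le1$, then $M_b(t)\le\bigl(C_0-c_0/(b-t)\bigr)I$.
\item If $+\infty$ is non-oscillatory, every solution $z$ that is bounded as $t\to+\infty$ lies in $E^s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq:picone} on $[t-1,t]$ and on $[t,t+1]$ to the piecewise affine function with values $0,v,0$ at $t-1,t,t+1$. By (a), $A_M$ is bounded. So $S(b)\le C(b-t)I$ in \eqref{eq:gram} with $K=M$ and $t_0=t$, which gives (b). In (c), the function $y=p-Mw$ is bounded, so $\int^{+\infty}|y|_*^2<\infty$ by \eqref{eq:adj}. Lemma~\ref{lem:principal}(b) forces $y=0$.
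\end{proof}

\section{The index formula at a large finite time}\label{sec:finite}

The next result requires no hypothesis at infinity. It rests on Morse's focal point theorem (see \cite{Dui76,HWY18}), which we use in the following form. Let $\Lambda(t)$ be a Lagrangian path transported by the flow. Then the form $\cI_{[a,b]}(w)+\fb_{\Lambda(a)}(w(a))$, on the functions with $w(a)\in V(\Lambda(a))$ and $w(b)=0$, has index
\begin{equation}\label{eq:focal}
\sum_{a<t<b}\dim\bigl(\Lambda(t)\cap L_D\bigr).
\end{equation}
The homotopy in Step~3 below is the one used in \cite[Lemma~2.6]{OZ26} for hyperbolic ends.

\begin{prop}\label{prop:T}
Let $P>0$, $Q$ and $R$ be continuous. The Morse index is finite if and only if every infinite end is non-oscillatory. In that case, for all large $T$,
\begin{align}
\iMor(u)&=\iota_T(u)+\iMor\bigl(N(-T)-M(T)\bigr),\label{eq:T}\\
\iMor(u,L_0,+)&=\iota^+_{L_0,T}(u)+\kappa\bigl(L_0,M(T)\bigr).\label{eq:T+}
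\end{align}
\end{prop}

\begin{proof}
An oscillatory end carries infinitely many functions with disjoint supports and $\cI<0$, so the index is infinite. Suppose now that the ends are non-oscillatory. For \eqref{eq:T}, put $a=-T$ and $\Lambda(t)=E^u(t)$. For \eqref{eq:T+}, put $a=0$ and $\Lambda(t)=\gamma_0(t)L_0$. Denote the Morse index by $m$ in both cases.

\smallskip\noindent\emph{Step 1. Reduction to $[a,T]$.}
On the functions $w\in W^{1,2}([a,T])$ with $w(a)\in V(\Lambda(a))$, consider
\[
F_T(w)=\cI_{[a,T]}(w)+\fb_{\Lambda(a)}(w(a))-\langle M(T)w(T),w(T)\rangle .
\]
This is a regular problem, so $\iMor(F_T)<\infty$. By \eqref{eq:picone} on the tails, the full form of a compactly supported function is at least $F_T$ of its restriction. Hence $m\le\iMor(F_T)$.

Conversely, extend $w$ to $[T,b]$ by the solution that vanishes at $b$, and then by zero. This adds $-\langle M_b(T)w(T),w(T)\rangle$ to the form. In the heteroclinic case do the same on the left. The extension is linear in $w$, and its full form tends to $F_T(w)$ as $b\to+\infty$. Negative definiteness on a finite-dimensional space is an open condition. Therefore $m=\iMor(F_T)$.

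\smallskip\noindent\emph{Step 2. Counting focal points.}
By \eqref{eq:focal}, the path $\Lambda(t)$ meets $L_D$ at no more than $m$ instants of $(a,T)$, for every large $T$. So $\Lambda(t)=\Gr K(t)$ for all large $t$, and $K\ge M$ by Lemma~\ref{lem:principal}(a). Take $T$ in this range.

Every $w$ splits uniquely as $w_0+w_1$, where $w_0(T)=0$ and $w_1$ comes from a solution in $\Lambda$. Integration by parts shows that the two summands are $F_T$-orthogonal, and that
\[
F_T(w_1)=\langle (K-M)(T)w_1(T),w_1(T)\rangle\ge0 .
\]
Hence $m$ equals the sum \eqref{eq:focal} with $b=T$. Since $\Lambda(T)\cap L_D=\{0\}$ and $\kappa(\Lambda(T),M(T))=0$, formula \eqref{eq:flow} gives
\[
m=\iCLM\bigl(E^s(T),\Lambda(t);t\in[a,T]\bigr)+\kappa\bigl(\Lambda(a),M(T)\bigr).
\]

\smallskip\noindent\emph{Step 3. A homotopy.}
Consider the map $(s,t)\mapsto(E^s(s),\Lambda(t))$ on $[a,T]^2$. Its Maslov index along the diagonal from $(0,0)$ to $(T,T)$ is zero, by symplectic invariance. The diagonal is homotopic to the segment from $(0,0)$ to $(T,a)$ followed by the segment from $(T,a)$ to $(T,T)$. The index along the first segment is minus the geometrical index at time $T$. So the index along the second equals the geometrical index. This proves \eqref{eq:T} and \eqref{eq:T+}. The past case follows by time reversal.
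\end{proof}

\section{Limit systems and Green spaces}\label{sec:limit}

Throughout this section (L1) and (L3) hold, and $M$ exists on $(T_0,+\infty)$. If $B$ is defined only on $\R^+$, we extend it by $B(0)$.

Let $\cH$ be the weak$^*$ closure of the set of translates of $B$. It is compact and metrizable, and translations act continuously on it. The subset $\Omega_+$ is closed and invariant. The upper left block $\beta_{11}$ of any $\beta\in\cH$ lies between two fixed positive multiples of $I$. So $\beta$ has the form \eqref{eq:ham}, with measurable coefficients that satisfy (L1) and (L3) uniformly on $\cH$.

\begin{lem}\label{lem:compact}
Let $\beta_j\to\beta$ in $\cH$. Then the fundamental solutions converge locally uniformly. If $K_j$ are Riccati solutions for $\beta_j$ on intervals that exhaust $\R$, a subsequence converges locally uniformly to a Riccati solution $K$ for $\beta$ on $\R$. Along this subsequence, the adjoint solutions with given initial value converge locally uniformly, and so do the integrals of $|y|_*^2$.
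\end{lem}

\begin{proof}
On compact intervals all these functions are uniformly bounded and uniformly Lipschitz; for $K_j$ this follows from Lemma~\ref{lem:bounds}(a). Equation \eqref{eq:ric} reads $\dot K=-(K\ \ I)\,\beta\,(K\ \ I)^T$. Moreover $A_K=\beta_{11}K+\beta_{12}$ and $P^{-1}=\beta_{11}$. Thus all the equations are linear in $\beta$, and their integral forms pass to the limit. The Arzel\`a--Ascoli theorem and uniqueness for linear equations finish the proof.
\end{proof}

Applying this to translates of $M$, we see that every $\beta\in\Omega_+$ has a Riccati solution on $\R$. By Lemma~\ref{lem:principal} and its time reversal, $\beta$ has a smallest one $M_\beta$ and a largest one $N_\beta$. We have $G^s(\beta)=\Gr M_\beta(0)$ and $G^u(\beta)=\Gr N_\beta(0)$. The rank of $D_\beta=N_\beta-M_\beta$ does not depend on $t$, by Lemma~\ref{lem:gap}. Furthermore, if $t_j\to+\infty$ and $B(t_j+\cdot)\to\beta$, then
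\begin{equation}\label{eq:sandwich}
\text{every limit point of $K(t_j)$ lies between $M_\beta(0)$ and $N_\beta(0)$}
\end{equation}
for each Riccati solution $K$ of $B$ defined near $+\infty$.

\subsection{Isolation of the Green spaces}

\begin{lem}\label{lem:isolate}
Let $\beta\in\Omega_+$, let $k$ be the rank of $D_\beta$, and let $\delta>0$. Let $K$ be a Riccati solution for $\beta$ on $\R$.
\begin{enumerate}[\rm(a)]
\item If $\lambda_k(D_\beta(t))\ge\delta$ for all $t$ and $K\ne M_\beta$, then $\liminf_{t\to+\infty}\|K(t)-M_\beta(t)\|\ge\delta$.
\item If $\lambda_k(K(t)-M_\beta(t))\ge\delta$ for all $t$, then $K=N_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=N_\beta$, and use Lemma~\ref{lem:gap} relative to $M_\beta$. Since $0\le K-M_\beta\le D_\beta$, we have $\cY_K\subset\cY_N$.

(a) Choose $y\ne0$ in $\cY_K$. The hypothesis gives $|y(t)|^2\ge\delta g^N_t(y)$. Hence
\[
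\|K(t)-M_\beta(t)\|\ge\frac{|y(t)|^2}{g_t^K(y)}\ge\delta\,\frac{g^N_t(y)}{g^K_t(y)} .
\]
The functions $g^N_t(y)$ and $g^K_t(y)$ have the same derivative, and they tend to $+\infty$ by Lemma~\ref{lem:principal}(b). So their ratio tends to $1$.

(b) Now $\cY_K=\cY_N$. For $y$ in this space, $\partial_tg^K_t(y)\ge c|y(t)|^2\ge c\delta g_t^K(y)$ with some $c>0$. Thus $g^K_t(y)\to0$ as $t\to-\infty$, and
\[
g_0^K(y)=\int_{-\infty}^0|y|_*^2\le g_0^N(y).
\]
Inverting on the common range gives $K(0)\ge N(0)$, so $K=N$.
\end{proof}

\begin{lem}\label{lem:H0}
$\Omega_+$ satisfies {\rm(H0)} if and only if there are $k$ and $\delta>0$ such that $D_\beta(0)$ has rank $k$ and $\lambda_k(D_\beta(0))\ge\delta$ for all $\beta\in\Omega_+$.
\end{lem}

\begin{proof}
The dimension of $G^s(\beta)\cap G^u(\beta)$ is the nullity of $D_\beta(0)$. So (H0) implies the stated condition, by compactness.

Conversely, assume the condition. By invariance it holds at all times. Let $\beta_j\to\beta$ in $\Omega_+$. Along a subsequence, $M_{\beta_j}\to K$ and $N_{\beta_j}\to K'$, where $M_\beta\le K\le K'\le N_\beta$. Then $\lambda_k(K'-M_\beta)\ge\lambda_k(K'-K)\ge\delta$ at all times. Lemma~\ref{lem:isolate}(b) gives $K'=N_\beta$, and its time reversal gives $K=M_\beta$. This proves continuity.
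\end{proof}

\subsection{Convergence of the principal space}

\begin{prop}\label{prop:track}
If $\Omega_+$ satisfies {\rm(H0)}, then
\begin{equation}\label{eq:track}
M(t_j)\to M_\beta(0)\qquad\text{whenever } t_j\to+\infty\text{ and }B(t_j+\cdot)\to\beta .
\end{equation}
\end{prop}

\begin{proof}
The idea is that, as $b$ grows, $M_b$ can never cross a barrier placed slightly above the Green spaces.

\smallskip\noindent\emph{Step 1. The barrier.}
By Tietze's theorem, extend $\beta\mapsto M_\beta(0)$ continuously from $\Omega_+$ to $\cH$. Let $\widehat M(t)$ be the value of the extension at $B(t+\cdot)$. This function is bounded and continuous. If $B(t_j+\cdot)\to\beta\in\Omega_+$, then $\widehat M(t_j+s)\to M_\beta(s)$ for every $s$.

Take $\delta$ from Lemma~\ref{lem:H0}, fix $\eta\in(0,\delta)$, and put
\[
\mu(t,b)=\lambda_1\bigl(M_b(t)-\widehat M(t)\bigr),\qquad T_0+2\le t<b .
\]
This function is continuous. By Lemma~\ref{lem:bounds}(b), there is $\sigma>0$ such that $\mu<0$ when $b-t\le\sigma$. We claim that, for some $T$,
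\begin{equation}\label{eq:barrier}
\mu(t,b)<\eta\qquad\text{whenever }T\le t<b .
\end{equation}

\smallskip\noindent\emph{Step 2. The first contact.}
Suppose that the claim is false. For each large integer $j$, the set $\{(t,b):j\le t<b,\ \mu(t,b)\ge\eta\}$ is then nonempty. It is closed in $\R^2$, because $b-t\ge\sigma$ on it. Choose a point $(t_j,b_j)$ of this set with the least possible $b_j$. By continuity in $b$,
\begin{equation}\label{eq:contact}
\mu(t_j,b_j)\ge\eta,\qquad \mu(t,b_j)\le\eta\quad\text{for }j\le t<b_j .
\end{equation}
Pass to a subsequence with $B(t_j+\cdot)\to\beta\in\Omega_+$ and $b_j-t_j\to\ell\in[\sigma,+\infty]$.

Suppose that $\ell<\infty$. Since the fundamental solutions converge, $M_{b_j}(t_j)$ tends to the matrix $M_\ell(0)$ of the system $\beta$. This matrix is at most $M_\beta(0)$ by Lemma~\ref{lem:principal}(a). That contradicts the first inequality in \eqref{eq:contact}.

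Suppose that $\ell=\infty$. By Lemma~\ref{lem:compact}, a subsequence of $M_{b_j}(t_j+\cdot)$ converges to a Riccati solution $K\ge M_\beta$ for $\beta$ on $\R$. The first inequality in \eqref{eq:contact} gives $K\ne M_\beta$. The second gives $\|K(s)-M_\beta(s)\|\le\eta<\delta$ for all $s\ge0$. That contradicts Lemma~\ref{lem:isolate}(a). So \eqref{eq:barrier} holds.

\smallskip\noindent\emph{Step 3. Conclusion.}
Letting $b\to+\infty$ in \eqref{eq:barrier} gives $M(t)\le\widehat M(t)+\eta I$ for $t\ge T$. Since $\eta$ is arbitrary, every limit point of $M(t_j)$ in \eqref{eq:track} is at most $M_\beta(0)$. The opposite inequality is \eqref{eq:sandwich}.
\end{proof}

\subsection{Necessity of (H0)}

\begin{prop}\label{prop:nec}
If $\Omega_+$ does not satisfy {\rm(H0)}, there is an admissible $W$ such that the principal solution $\widetilde M$ of the perturbed system violates \eqref{eq:track}.
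\end{prop}

\begin{proof}
We may assume that $M$ satisfies \eqref{eq:track}, since otherwise $W=0$ will do. We shall build Riccati solutions that start close to $M$, move a fixed distance away, and come back.

\smallskip\noindent\emph{Step 1. Choice of a limit system.}
Fix $a_0>T_0$ and write $\gamma_{a_0}(t)L_D=\Gr K(t)$ for $t>a_0$. By \eqref{eq:gram} we have $K>M$, so $\cY_K$ is the whole $n$-dimensional space of $M$-adjoint solutions. Let $k\in\{0,\dots,n\}$ be the largest integer with $\liminf_{t\to+\infty}\lambda_k(K-M)>0$.

By \eqref{eq:sandwich}, $\lambda_k(D_\beta(0))$ has a positive lower bound on $\Omega_+$. Since (H0) fails, Lemma~\ref{lem:H0} provides $\beta\in\Omega_+$ for which $D_\beta(0)$ has rank at least $k+1$. In particular $k<n$, and
\begin{equation}\label{eq:liminf}
\liminf_{t\to+\infty}\lambda_{k+1}\bigl(K(t)-M(t)\bigr)=0 .
\end{equation}
Fix a subspace $Z$ of dimension $k+1$ in the range of $D_\beta(0)$. Let $3\eta$ be the smallest nonzero eigenvalue of $D_\beta(0)$. By Lemma~\ref{lem:gap}, the $M_\beta$-adjoint solutions with $y(0)\in Z$ satisfy
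\[
\int_{-\infty}^0|y|_*^2\le g_0^{N_\beta}(y)\le\frac{|y(0)|^2}{3\eta}.
\]
Thus $y$ and $\dot y$ lie in $L^2(\R^-)$, and so $y(t)\to0$ as $t\to-\infty$.

\smallskip\noindent\emph{Step 2. One excursion.}
Let $0<\varepsilon\le1$. Choose $r\ge1$ such that all these solutions satisfy $\varepsilon^{-1}|y(-r)|^2\le|y(0)|^2/(3\eta)$. Take a large time $s$ with $B(s+\cdot)$ close to $\beta$, and put $a=s-r$. For $M$-adjoint solutions $y$ and $t\ge a$, define
\[
h_t(y)=\varepsilon^{-1}|y(a)|^2+\int_a^t|y|_*^2 .
\]
By \eqref{eq:track} and Lemma~\ref{lem:compact}, if $s$ is large enough and $B(s+\cdot)$ is close enough to $\beta$, then
\begin{equation}\label{eq:up}
|y(s)|^2\ge\eta\,h_s(y)\qquad\text{on the $(k+1)$-dimensional space }\{y:y(s)\in Z\}.
\end{equation}
The form $g^K_t-h_t$ does not depend on $t$. Also, $h_t\to+\infty$ uniformly on the unit sphere, by Lemma~\ref{lem:principal}(b) and monotonicity. So $g_t^K\le2h_t$ for large $t$. By \eqref{eq:liminf} we can choose $b>s$ with $g_b^K\le 2h_b$ and $\lambda_{k+1}(K(b)-M(b))\le\varepsilon/2$. Lemma~\ref{lem:gap} then gives
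\begin{equation}\label{eq:down}
|y(b)|^2\le\varepsilon\,h_b(y)\qquad\text{on a space of dimension }n-k .
\end{equation}
The dimensions in \eqref{eq:up} and \eqref{eq:down} add up to $n+1$, so some $y\ne0$ satisfies both. Put $\Delta(t)=y(t)y(t)^T/h_t(y)$. Then
\[
\dot\Delta=-A_M^T\Delta-\Delta A_M-\Delta P^{-1}\Delta,\qquad
\|\Delta(a)\|=\varepsilon,\quad\|\Delta(s)\|\ge\eta,\quad\|\Delta(b)\|\le\varepsilon .
\]
Since $A_M$ is bounded and $h_t$ increases, $\|\Delta\|\le C\varepsilon$ on $[a,a+1]\cup[b,b+1]$, with $C$ independent of the choices made.

Let $\chi$ be a smooth function with values in $[0,1]$, supported in $[a,b+1]$, equal to $1$ on $[a+1,b]$, and with $|\dot\chi|\le2$. Substitution in \eqref{eq:ric} shows that $M+\chi\Delta$ is a Riccati solution for the coefficient $R+W$, where
\[
W=\dot\chi\,\Delta-\chi(1-\chi)\,\Delta P^{-1}\Delta .
\]
This $W$ is continuous and supported in $[a,b+1]$, and $\sup\|W\|\le C'\varepsilon$ with $C'$ independent of the choices made.

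\smallskip\noindent\emph{Step 3. Infinitely many excursions.}
Apply Step~2 with $\varepsilon=1/i$, $i=1,2,\dots$, on disjoint intervals $[a_i,b_i+1]$ that tend to infinity, with $B(s_i+\cdot)\to\beta$. We impose one more condition. The path $M^{(i)}=M+\sum_{l\le i}\chi_l\Delta_l$ equals $M$ after time $b_i+1$. So its matrix $S^{(i)}(t)$, defined as in \eqref{eq:gram} with $t_0=a_0$, tends to infinity. Choose $a_{i+1}$ so large that $S^{(i)}(a_{i+1})\ge iI$.

Put $W=\sum_iW_i$ and $\widetilde M=M+\sum_i\chi_i\Delta_i$. Then $W(t)\to0$, and $\widetilde M$ is a Riccati solution for $R+W$ on $(T_0,+\infty)$. Hence $W$ is admissible, by Proposition~\ref{prop:T}. Since $\widetilde M=M^{(i)}$ up to time $a_{i+1}$, Lemma~\ref{lem:principal}(b) shows that $\widetilde M$ is the principal solution. Finally, $\|\widetilde M(s_i)-M(s_i)\|\ge\eta$ while $M(s_i)\to M_\beta(0)$. So $\widetilde M$ violates \eqref{eq:track}.
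\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}

The first assertion follows from Proposition~\ref{prop:T} and Lemma~\ref{lem:principal}. Assume that the index is finite.

\smallskip\noindent\emph{Step 1. The limit spaces.}
The set $\Omega_+$ consists of the single constant system $B(+\infty)$. Its principal solution $M_+$ is constant, by translation invariance. So $\Gr M_+$ is an invariant Lagrangian subspace of $JB(+\infty)$.

Conversely, let $\Lambda$ be any invariant Lagrangian subspace. If $z=(p,0)\in\Lambda$, then $0=\omega(z,JB(+\infty)z)=\langle P_+^{-1}p,p\rangle$, so $z=0$. Thus $\Lambda=\Gr K$ for a constant Riccati solution $K$, and the restriction of $JB(+\infty)$ to $\Lambda$ is conjugate to $A_K$. By Lemma~\ref{lem:principal}(b), $K=M_+$ if and only if no nonzero solution of $\dot y=-A_K^Ty$ lies in $L^2(\R^+)$. This happens exactly when no eigenvalue of $A_K$ has positive real part. That proves (a) at $+\infty$, with $E^s(+\infty)=\Gr M_+$. Such characterizations are classical for algebraic Riccati equations \cite{Cop74}.

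\smallskip\noindent\emph{Step 2. Convergence.}
Condition (H0) is trivial on a single point, so Proposition~\ref{prop:track} gives $M(\tau)\to M_+$. Time reversal gives (a) at $-\infty$, with $E^u(-\infty)=\Gr N_-$, and also $N(-\tau)\to N_-$. This proves (b).

\smallskip\noindent\emph{Step 3. The formulas.}
Take $T$ large. By additivity and \eqref{eq:chart} on $[T,+\infty]$,
\[
\iota(u)=\iota_T(u)+\iMor\bigl(N(-T)-M(T)\bigr)-\iMor(N_--M_+).
\]
Together with \eqref{eq:T} and \eqref{eq:triple}, this is \eqref{eq:main}. In the same way,
\[
\iota^+_{L_0}(u)=\iota^+_{L_0,T}(u)+\kappa(L_0,M(T))-\kappa(L_0,M_+),
\]
and \eqref{eq:T+} gives the future formula. Apply the future formula to the reversed system and use \eqref{eq:rev} to obtain the past formula. \qed

\subsection{Proof of Theorem~\ref{thm:2} and Corollary~\ref{cor:1}}

Put $X_j=N(-T_j)-M(T_j)$ and $X=N_{\beta_-}(0)-M_{\beta_+}(0)$. By \eqref{eq:T} and \eqref{eq:triple}, $d_j=\iMor(X_j)-\iMor(X)$ for large $j$. The sequence $X_j$ is bounded. By \eqref{eq:sandwich} and its time reversal, each of its limit points is at most $X$. The negative index is lower semicontinuous, so $d_j\ge0$ for large $j$.

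Under (H0), Proposition~\ref{prop:track} and its time reversal give the convergence of the principal spaces. Thus $X_j\to X$, and $d_j\le\dim\ker X$ for large $j$. This proves Theorem~\ref{thm:2}.

For the corollary, let $\mathcal K$ be the $\omega$-limit set, taken in the extended phase space if $L$ is periodic in time. Linearizing along the orbit through $x\in\mathcal K$ defines a continuous surjection $\mathcal K\to\Omega_+$. Since $\mathcal K$ is compact, this is a quotient map. It therefore suffices to verify (H0) as a condition on functions of $x$.

In case (a), $\mathcal K$ is one orbit and the Green spaces are transported along it by the linearized flow. So they are continuous, and the dimension of their intersection is constant. In case (b), the tangent space to the torus, in the variables $(p,w)$, is $n$-dimensional and consists of solutions bounded on $\R$. By Lemma~\ref{lem:bounds}(c) and its time reversal, it equals both Green spaces. \qed

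\subsection{Proof of Theorem~\ref{thm:3}}

An admissible perturbation has the same limit systems along the same sequences. So (i) implies (ii) by Proposition~\ref{prop:track}, and (ii) implies (i) by Proposition~\ref{prop:nec}. By \eqref{eq:T+} and \eqref{eq:triple}, the identity in (iii) says that
\begin{equation}\label{eq:kappa}
\kappa\bigl(L_0,\widetilde M(T_j)\bigr)=\kappa\bigl(L_0,M_\beta(0)\bigr)\qquad\text{for large }j .
\end{equation}
If $L_0$ is transversal to $G^s(\beta)$, the form $\fb_{L_0}-M_\beta(0)$ is non-degenerate on $V(L_0)$. Hence (ii) implies \eqref{eq:kappa}.

Suppose that (ii) fails. By \eqref{eq:sandwich}, along a subsequence $\widetilde M(T_j)\to K\ge M_\beta(0)$ with $K\ne M_\beta(0)$. Take $L_0=\Gr(M_\beta(0)+\varepsilon I)$ with $0<\varepsilon<\|K-M_\beta(0)\|$. This subspace is transversal to $G^s(\beta)$. The right side of \eqref{eq:kappa} is $0$, while the left side is at least $1$ for large $j$ in the subsequence. So (iii) fails. \qed

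\section{Some examples}\label{sec:examples}

\subsection{The Ginzburg--Landau kink}

On $T\R^2$ let $L=\frac12|v|^2+\frac14(1-|q|^2)^2$, and let $u=(h,0)$ with $h(t)=\tanh(t/\sqrt2)$. Then
\[
P=I,\qquad Q=0,\qquad R=\diag(3h^2-1,\ h^2-1)\longrightarrow\diag(2,0).
\]
Rotation invariance makes (H1) fail. The convergence is exponential, so the index is finite by Proposition~\ref{prop:finite}. The Jacobi fields $(\dot h,0)$ and $(0,h)$ are bounded, so they span both $E^s$ and $E^u$. For $\tau>0$ this gives
\[
N(-\tau)-M(\tau)=\diag\bigl(2\sqrt2\,h(\tau),\ -2\dot h(\tau)/h(\tau)\bigr)\longrightarrow\diag(2\sqrt2,0).
\]
There is no crossing for $0<\tau<\infty$. At $\tau=0$ the crossing form is $-2\langle B(0)z,z\rangle$ on $E^s(0)$. It is negative definite, so it contributes nothing. Thus $\iota_T(u)=0$ for every finite $T$, while \eqref{eq:chart} gives $\iota(u)=1$. The triple index in \eqref{eq:main} vanishes, and we recover the known value $\iMor(u)=1$. The whole index comes from the crossing at infinity. In particular, the upper bound in Theorem~\ref{thm:2} is attained.

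\subsection{A limit periodic system for which the formula fails}

We use an almost periodic function with an unbounded primitive, a device familiar from \cite{CM65}. Let $n=1$ and
\[
\Phi(t)=\sum_{k\ge1}3^{k/2}\bigl(1-\cos(3^{-k}t)\bigr),\qquad P=1,\quad Q=\dot\Phi,\quad R=\dot\Phi^2 .
\]
These coefficients are limit periodic. They belong to the orbit $u=0$ of $L=\frac12(v+\dot\Phi(t)q)^2$. The function $K=0$ solves \eqref{eq:ric}, with adjoint solution $e^{\Phi}\ge1$. Hence $M=0$, and $\iota^+_{L_0,T}(u)=0$ for all $L_0$ and $T$.

Put $T_j=3^j\pi$. Then $\dot\Phi(T_j+\cdot)\to-\dot\Phi$ uniformly. For this limit system $\beta$, the Riccati solution $0$ has adjoint solution $e^{-\Phi}$. For $t\ge3$, the term with $3^k\le t<3^{k+1}$ shows that $\Phi(t)\ge(1-\cos1)\sqrt{t/3}$. So \eqref{eq:gram} gives
\[
M_\beta(0)=-\mu,\qquad \mu=\Bigl(\int_0^\infty e^{-2\Phi}\,dt\Bigr)^{-1}>0 .
\]
Take $L_0=\Gr(-\mu/2)$, which is transversal to $G^s(\beta)$. By \eqref{eq:T+} and \eqref{eq:triple},
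\[
\iMor(u,L_0,+)=1,\qquad \iota^+_{L_0,T_j}(u)=0,\qquad \iota\bigl(L_D,L_0;G^s(\beta)\bigr)=0 .
\]
The formula in Theorem~\ref{thm:3}(iii) therefore fails here, already for $W=0$.

For an example on the line, continue the coefficients from $\R^+$ to $\R^-$ so that $P=R=1$ and $Q=-\mu/2-1$ for $t\le-1$. This end is hyperbolic, with $N=-\mu/2$ there. In Theorem~\ref{thm:2} we then have $d_j=1$ for large $j$, although the two Green spaces are transversal.

\appendix

\section{Maslov, H\"ormander and triple index}\label{app:maslov}

We use the conventions of \cite[Appendix~A]{HPWX20}. The index $\iCLM(l_1,l_2)$ of a pair of Lagrangian paths on $[a,b]$ is additive under concatenation. It is invariant under homotopies with fixed endpoints and under paths of symplectic maps, and it vanishes if $l_1$ and $l_2$ are always transversal \cite{CLM94}.

For a $C^1$ path $l$, put $\Gamma_l(z)=\omega(z,\dot z)$, where $z(\cdot)$ is a curve in $l(\cdot)$. The crossing form of the pair is $\Gamma=\Gamma_{l_2}-\Gamma_{l_1}$ on $l_1\cap l_2$. If all crossing forms are non-degenerate, then (see \cite{RS93,ZWZ18})
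\begin{equation}\label{eq:cross}
\iCLM(l_1,l_2)=\coiMor(\Gamma(a))+\sum_{a<t<b}\sgn\Gamma(t)-\iMor(\Gamma(b)).
\end{equation}
Every pair of paths is homotopic, with fixed endpoints, to one of this kind.

For three Lagrangian subspaces, define $\mathfrak Q(x)=\omega(x_2,x_3)$ for $x=x_2+x_3\in\Lambda_1$ with $x_2\in\Lambda_2$ and $x_3\in\Lambda_3$. By \cite[Lemmas~3.3 and~3.13]{ZWZ18}, the kernel of $\mathfrak Q$ is $\Lambda_1\cap\Lambda_2+\Lambda_1\cap\Lambda_3$, and
\[
\iota(\Lambda_1,\Lambda_2;\Lambda_3)=\coiMor(\mathfrak Q)+\dim(\Lambda_1\cap\Lambda_3)-\dim(\Lambda_1\cap\Lambda_2\cap\Lambda_3).
\]
For $(p,v)\in\Lambda$, the triples $(L_D,\Lambda,\Gr K)$ and $(\Lambda,L_D,\Gr K)$ have the forms $\langle Kv-p,v\rangle$ and $\langle p-Kv,v\rangle$ respectively. The triple $(\Gr N,\Lambda,L_D)$ has the form $\langle p-Nv,v\rangle$. Hence
\begin{equation}\label{eq:triple}
\begin{gathered}
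\iota(L_D,\Lambda;\Gr K)=\kappa(\Lambda,K),\qquad \iota(\Gr N,\Gr K;L_D)=\iMor(N-K),\\
\iota(\Lambda,L_D;\Gr K)=n-\dim(\Lambda\cap L_D)-\kappa(\Lambda,K).
\end{gathered}
\end{equation}
The map $\rho(p,v)=(-p,v)$ implements time reversal and changes the sign of $\omega$. By \eqref{eq:cross} and the computation above,
\begin{equation}\label{eq:rev}
\iCLM(\rho l_1,\rho l_2)=\iCLM(l_2,l_1),\qquad \iota(\Gr N,\Lambda;L_D)=\kappa(\rho\Lambda,-N).
\end{equation}

The formula for the H\"ormander index \cite[Theorem~1.1]{ZWZ18} states that, for a path $l$ and fixed $\Lambda_0,\Lambda_1$,
\begin{align*}
\iCLM(l,\Lambda_1)-\iCLM(l,\Lambda_0)&=\bigl[\iota(\Lambda_0,\Lambda_1;l(t))\bigr]_a^b,\\
\iCLM(\Lambda_1,l)-\iCLM(\Lambda_0,l)&=-\bigl[\iota(l(t),\Lambda_0;\Lambda_1)\bigr]_a^b .
\end{align*}
Take $\Lambda_0=L_D$ in the first identity. For continuous symmetric paths $K$ and $N$ we obtain
\begin{equation}\label{eq:chart}
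\iCLM(\Gr K,\Lambda)=\bigl[\kappa(\Lambda,K(t))\bigr]_a^b,\qquad
\iCLM(\Gr K,\Gr N)=\bigl[\iMor(N(t)-K(t))\bigr]_a^b .
\end{equation}
Here the second formula is reduced to the first by the symplectic maps $(p,v)\mapsto(p-N(t)v,v)$.

Finally, let $\Lambda(t)$ be transported by \eqref{eq:ham}. Its crossing form with $L_D$ is $\langle P^{-1}p,p\rangle>0$, so $\iCLM(L_D,\Lambda)=\sum_{a\le t<b}\dim(\Lambda(t)\cap L_D)$. The second H\"ormander identity and \eqref{eq:triple} now give, for a fixed matrix $K$,
\begin{equation}\label{eq:flow}
\iCLM\bigl(\Gr K,\Lambda(t);t\in[a,b]\bigr)=\sum_{a<t\le b}\dim\bigl(\Lambda(t)\cap L_D\bigr)+\bigl[\kappa(\Lambda(t),K)\bigr]_a^b .
\end{equation}

\section{Finiteness of the Morse index}

The following test is of the classical Hardy--Kneser type. Assume (L1) and (L2), and let
\[
f(\xi)=\xi^2P_++i\xi(Q_+^T-Q_+)+R_+,\qquad\xi\in\R .
\]
By Plancherel's theorem, the form $\cI^+$ of the limit system is non-negative if and only if $f\ge0$. In that case the limit system has a constant principal solution $M_+$, and $A=A_{M_+}$ has no eigenvalue with positive real part. Let $m\le n$ be the size of the largest Jordan block of $A$ on the imaginary axis, with $m=0$ if there is none.

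\begin{prop}\label{prop:finite}
If $+\infty$ is non-oscillatory, then $f\ge0$. Conversely, if $f\ge0$ and $B(t)-B(+\infty)=o(t^{-2m})$, then $+\infty$ is non-oscillatory. If $f\ge0$ and $m\ge1$, the system with coefficients $P_+,Q_+,R_+-ct^{-2m}I$ is oscillatory for large $c$.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:compact} and \eqref{eq:picone}.

For the second, let $w$ have compact support in $(T,+\infty)$ with $T\ge1$, and put $\phi=\dot w-Aw$. By \eqref{eq:picone}, $\cI^+(w)\ge\ell_0\|\phi\|_{L^2}^2$. Also $w(t)=\int_T^te^{(t-s)A}\phi(s)\,ds$. If $m\ge1$, this gives $|w(t)|\le Ct^{m-1}\int_T^t|\phi|$. Hardy's inequality then yields
\[
\|t^{-m}w\|_{L^2}+\|t^{-m}\dot w\|_{L^2}\le C'\|\phi\|_{L^2},
\]
with $C'$ independent of $T$. If $m=0$, the same bound follows from Young's convolution inequality. Hence $|\cI(w)-\cI^+(w)|\le\ell_0\|\phi\|^2_{L^2}$ when $T$ is large, and so $\cI(w)\ge0$.

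For the last claim, take a Jordan chain with $(A-i\nu)v_1=0$ and $(A-i\nu)v_{l+1}=v_l$ for $l<m$, where $\nu\in\R$. Let $\varphi(t)=\varphi_0(t/T)$ with $0\ne\varphi_0\in C_c^\infty(1,2)$, and put $w=e^{i\nu t}\sum_{l=1}^m\varphi^{(l-1)}v_l$. Then $\dot w-Aw=e^{i\nu t}\varphi^{(m)}v_m$. Therefore
\[
\cI^+(\operatorname{Re}w)+\cI^+(\operatorname{Im}w)\le CT^{1-2m},\qquad \int t^{-2m}|w|^2\,dt\ge C^{-1}T^{1-2m},
\]
with $C$ independent of $T$. For $c>C^2$, the perturbed form is negative on $\operatorname{Re}w$ or on $\operatorname{Im}w$, for every $T\ge1$.
\end{proof}

\end{document}
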